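\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Gab}{\mathcal{G}}
\newcommand{\ch}{\mathcal{N}}
\newcommand{\Bpi}{\mathcal{B}_\pi}
\newcommand{\cre}{\mathsf{a}^*}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Mom}{\mathsf{P}}
\newcommand{\tfp}[1]{#1\times\widehat{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

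\title[Balian--Low theorems for arbitrary point sets]{Balian--Low theorems for arbitrary point sets in locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative Balian--Low theorem for Gabor systems over arbitrary point sets, on every locally compact abelian group with noncompact identity component. It bounds the gap between the Beurling density and its critical value in terms of the frame bounds and the $L^2$-tails of the window in one real variable, and its dependence on the tails is sharp. In particular, the classical theorem on windows with finite uncertainty product needs no lattice. We also prove strict density inequalities for localized coherent systems on all noncompact connected amenable unimodular groups, and on many disconnected ones. A two-step nilpotent Lie group shows that outside the abelian case a noncompact identity component is not enough.
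\end{abstract}

\maketitle

\section{Introduction}

The density theorem and the Balian--Low theorem are the two basic restrictions on Gabor systems. The first says that a frame needs at least one point per unit volume of the time-frequency plane, and that a Riesz sequence has at most one. The second says that well-localized windows cannot reach the borderline.

Let $G$ be a locally compact abelian group. All groups in this paper are second-countable. For $(x,\omega)\in\tfp G$ put $\pi(x,\omega)f(t)=\omega(t)f(x^{-1}t)$, and for $g\in L^2(G)$ and a countable set $\Delta\subseteq\tfp G$ put $\Gab(g,\Delta)=(\pi(z)g)_{z\in\Delta}$. We write $D^-(\Delta)$ and $D^+(\Delta)$ for the lower and upper Beurling densities, and $S_0(G)$ for the Feichtinger algebra. Our starting point is the following extension of the work of Feichtinger and Kaiblinger \cite{FK} on $\R^n$.

\begin{theorem}[Enstad--Jakobsen--Luef--Omland \cite{EJLO}]\label{intro:old}
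Let $g\in S_0(G)$, let $\Delta$ be a lattice, and suppose that $\Gab(g,\Delta)$ is a frame. Then the frame property survives small changes of $g$ in $S_0(G)$ and small deformations of $\Delta$ by automorphisms of $\tfp G$. If the identity component of $G$ is noncompact, then $\Delta$ has density greater than $1$.
\end{theorem}

On $\R^n$ more is known, in two separate directions. For windows in $S_0(\R^n)$, the strict inequalities hold for arbitrary point sets \cite{AFK,GOR}; see also \cite{LMZ}. Under $L^2$-conditions on the window, the known results concern lattices. Caragea and Pfander \cite{CP} recently observed that \cite{GHHK} and \cite{LPV} together exclude a finite uncertainty product on every lattice of density $1$. For $\Z^2$, Gautam \cite{Gau} treated moments with conjugate exponents, and Nitzan and Olsen \cite{NO} proved the stronger estimate
\begin{equation}\label{eq:NO}
\int_{|t|>R}|g|^2+\int_{|\xi|>L}|\widehat g|^2\geq\frac{c}{RL},\qquad R,L\geq1,
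\end{equation}
for generators of Riesz bases. Temur \cite{Tem} extended it to $\Z^{2n}$.

Our first result joins these directions. The identity component of $G$ is noncompact exactly when $G\cong\R\times G'$ for some $G'$ \cite[Section 2]{EJLO}. In that case let $\tau_g(R,L)$ be the left side of \eqref{eq:NO}, where $t$ and $\xi$ are the real coordinates on $G$ and $\widehat G$, and the other variables are integrated out.

\begin{theorem}[cf.\ Theorem \ref{thm:quant}]\label{intro:quant}
There are absolute constants $c,C>0$ with the following property. Let $G=\R\times G'$, $g\in L^2(G)$ and $\Delta\subseteq\tfp G$, and let $R,L>0$ satisfy $RL\geq1$. If $\Gab(g,\Delta)$ is a frame with bounds $A\leq B$, then
\[
D^-(\Delta)\geq 1+\frac{c}{RL}\,\frac AB-C\,\frac{\tau_g(R,L)}{A}.
\]
If it is a Riesz sequence with bounds $A\leq B$, then
\[
D^+(\Delta)\leq 1-\frac{c}{RL}\,\frac AB+C\,\frac{\tau_g(R,L)}{A}.
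\]
\end{theorem}

Thus \eqref{eq:NO} holds for every Gabor frame or Riesz sequence of critical density, and the density inequalities are strict as soon as $\inf_{RL\geq1}RL\,\tau_g(R,L)=0$. This covers all windows with finite uncertainty product. To our knowledge even this case is new for general point sets with $G=\R$. The indicator function of an interval shows that the order $1/(RL)$ cannot be improved. On the adeles of a number field, the hypothesis involves one archimedean coordinate and nothing at the finite places. We also remove the lattice assumption from both assertions of Theorem \ref{intro:old}; see Theorem \ref{thm:pert} and Corollary \ref{cor:lca}.

\subsection*{Nonabelian groups}

Time-frequency shifts form a projective discrete series representation of $\tfp G$. For such a representation $\pi$ of an amenable unimodular group $H$, the critical density of the systems $\pi(\Delta)g$ is the formal degree $d_\pi$ \cite{FGHKR,CV,ER}. Strict inequalities were obtained for homogeneous groups by Gr\"ochenig, Romero, Rottensteiner and van Velthoven \cite{GRRV}. Recently Enstad and van Velthoven \cite{EV} proved them for smooth vectors on all connected, simply connected nilpotent Lie groups. The authors of \cite{EJLO} ask for a common generalization of their Balian--Low theorem and that of \cite{GRRV}.

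We give one for the usual class $\Bpi$ of vectors whose matrix coefficient lies in the Wiener amalgam space $W(L^\infty,L^1)$. This class contains $S_0(G)$ in the Gabor case and the smooth vectors in the nilpotent case. Let $H_0$ denote the identity component of $H$.

\begin{theorem}[cf.\ Theorem \ref{thm:amenable}]\label{intro:amenable}
Let $\pi$ be a projective discrete series representation of an amenable unimodular group $H$. Assume one of the following:
\begin{enumerate}
\item $H$ is connected and noncompact;
\item $H_0$ is nontrivial and has no nontrivial compact normal subgroup;
\item $H=H_1\times H_2$ and $\pi=\pi_1\otimes\pi_2$, where $H_1$ is as in \textup{(i)} or \textup{(ii)}.
\end{enumerate}
Let $g\in\Bpi$. If $\pi(\Delta)g$ is a frame, then $D^-(\Delta)>d_\pi$. If it is a Riesz sequence, then $D^+(\Delta)<d_\pi$.
\end{theorem}

Case (i) contains the main theorem of \cite{EV} and includes solvable groups of exponential growth. Case (iii) with $H_1=\R^2$ contains the Balian--Low theorem of \cite{EJLO}. These results suggest that a noncompact identity component should always suffice, at least for nilpotent groups. This is false.

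\begin{theorem}[cf.\ Theorem \ref{thm:counter}]\label{intro:counter}
There is a two-step nilpotent Lie group $H$ with $H_0\cong\R^2\times\T^2$, a projective discrete series representation $\pi$, a lattice $\Delta\subseteq H$ and a vector $g\in\Bpi$ such that $\pi(\Delta)g$ is an orthonormal basis.
\end{theorem}

We do not obtain a necessary and sufficient condition for general amenable groups. We also note that \cite{GRRV} is formulated for vectors with merely integrable coefficients, whereas we need the amalgam condition.

Proving strictness by deformation goes back to Beurling, and the idea of deforming the representation while keeping $\Delta$ fixed is taken from \cite{EV}. What we add is that frame inequalities can be carried from one representation to another by covariant positive maps. These maps also carry the error terms, so we need neither spectral invariance nor decay estimates for the deformed representations. For Theorem \ref{intro:quant} the map is the linear amplifier of quantum optics \cite{Caves}.

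Section \ref{sec:density} contains a density theorem with an error term, and Section \ref{sec:deform} the deformation results. Theorem \ref{intro:quant} is proved in Section \ref{sec:quant}. In Section \ref{sec:reps} we deform discrete series, and in Section \ref{sec:blt} we prove Theorems \ref{intro:amenable} and \ref{intro:counter}.

\section{Coherent systems and their densities}\label{sec:density}

Throughout, $H$ is amenable and unimodular, and $|E|$ is the Haar measure of $E$. We write $[h]$ for the operator $f\mapsto\ip fh h$, and often use $[f+h]\leq2[f]+2[h]$.

\subsection{Discrete series}
A projective representation is a Borel map $\pi$ from $H$ to the unitary group of a separable Hilbert space $\Hi$ with $\pi(x)\pi(y)=\sigma(x,y)\pi(xy)$, where $\sigma(x,y)\in\T$. It induces a continuous homomorphism into the projective unitary group. We call $\pi$ a \emph{discrete series} if it is irreducible and has a nonzero square-integrable coefficient. Equivalently, it is an irreducible subrepresentation of the $\sigma$-regular representation. Its formal degree $d=d_\pi$ is determined by the orthogonality relations
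\begin{equation}\label{eq:orth}
d\int_H\pi(x)\Theta\pi(x)^*\,dx=\tr(\Theta)I\qquad(\Theta\text{ trace class}).
\end{equation}
Time-frequency shifts have $d=1$ for the Plancherel normalization of the measure on $\tfp G$.

For a countable set $\Delta\subseteq H$ put $S_h=\sum_{\lambda\in\Delta}[\pi(\lambda)h]$. The system $\pi(\Delta)g$ is a frame with bounds $A,B$ if $AI\leq S_g\leq BI$. It is a Riesz sequence with bounds $A,B$ if its Gram matrix satisfies these inequalities. In that case $A\Pi\leq S_g\leq B\Pi$, where $\Pi$ is the projection onto its closed span.

Fix a compact symmetric identity neighbourhood $Q$, and put $F^\sharp(x)=\sup_{q\in Q}|F(xq)|$. We set
\[
\Bpi=\{g\in\Hi:\ip{g}{\pi(\cdot)g}^\sharp\in L^1(H)\}.
\]
If $g\neq0$ and $S_g$ is bounded, then $\Delta$ is \emph{relatively separated}, that is, $C_\Delta=|Q|^{-1}\sup_x\#(\Delta\cap xQ)<\infty$. This holds because $|\ip g{\pi(\cdot)g}|$ is bounded below near the identity. Averaging over the sets $\lambda Q$ gives
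\begin{equation}\label{eq:sep}
\#(\Delta\cap E)\leq C_\Delta|EQ|,\qquad\sum_{\lambda\in\Delta}|F(y^{-1}\lambda)|\leq C_\Delta\|F^\sharp\|_1 .
\end{equation}

We call $h\in\Hi$ \emph{tame} if $H$ is abelian, or if $\|\ip f{\pi(\cdot)h}^\sharp\|_2\leq C\|f\|$ for some $C$ and all $f\in\Hi$.

\begin{lemma}\label{lem:tame}
Let $g\in\Bpi$ be a unit vector, put $k(v)=\ip g{\pi(v)g}$, and let $\Delta$ be relatively separated. For $F\in L^2(H)$ and bounded measurable $\varepsilon\geq0$,
\begin{equation}\label{eq:schur}
\sum_{\lambda\in\Delta}\Big(\int_H\varepsilon(v)|k(v)F(\lambda v)|\,dv\Big)^2\leq C_\Delta\|k^\sharp\|_1\|F\|_2^2\int_H\varepsilon^2|k| .
\end{equation}
If $\pi'$ is any discrete series of $H$ on $\Hi$, then $h=\int k(v)\pi'(v)g\,dv$ is tame for $\pi'$ and $\sum_\lambda[\pi'(\lambda)h]$ is bounded. In particular, $g$ is tame for $\pi$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, the left side of \eqref{eq:schur} is at most $\int\varepsilon^2|k|$ times $\int|F(y)|^2\sum_\lambda|k(\lambda^{-1}y)|\,dy$. Since $|k(v)|=|k(v^{-1})|$, the estimate follows from \eqref{eq:sep}.

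Now take $F(y)=|\ip f{\pi'(y)g}|$, so that $\|F\|_2^2=\|f\|^2/d_{\pi'}$. Then \eqref{eq:schur} with $\varepsilon=1$ gives boundedness. For $q\in Q$,
\[
|\ip f{\pi'(uq)h}|\leq\int F(y)|k(y^{-1}uq)|\,dy\leq(F*k^\sharp)(u),
\]
so Young's inequality gives tameness. Finally, $g=d\int k(v)\pi(v)g\,dv$ by \eqref{eq:orth}.
\end{proof}

\subsection{A density theorem with an error term}
Fix a strong F\o lner sequence, that is, compact sets $F_n$ of positive measure with $|F_nK\cap F_n^cK|=o(|F_n|)$ for every compact $K$. The Beurling densities are
\[
D^-(\Delta)=\lim_n\inf_x\frac{\#(\Delta\cap xF_n)}{|F_n|},\qquad D^+(\Delta)=\lim_n\sup_x\frac{\#(\Delta\cap xF_n)}{|F_n|}.
\]
These limits exist and do not depend on the sequence \cite[Proposition 5.14]{PRS}.

Let $\Delta$ be relatively separated and let $D$ be one of its two densities. Choose $E_n=x_nF_n$ such that $N_n=\#(\Delta\cap E_n)$ satisfies $N_n/|E_n|\to D$. For a positive operator $\Theta$ of trace one and a bounded operator $Y\geq0$, put
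\[
T_n=d\int_{E_n}\pi(x)\Theta\pi(x)^*\,dx,\qquad m_\Theta(Y)=\limsup_n\frac{\tr(T_nY)}{d|E_n|}.
\]
Note that $0\leq T_n\leq I$ and $\tr T_n=d|E_n|$. The next lemma is a version of the trace argument behind the density theorems in \cite{FGHKR,CV}.

\begin{lemma}\label{lem:count}
Let $h$ be tame with $S_h$ bounded.
\begin{enumerate}
\item We have $m_\Theta(S_h)=D\|h\|^2/d$.
\item If $\pi(\Delta)h$ is a Riesz sequence and $\Pi$ is the projection onto its closed span, then $m_\Theta(I-\Pi)\leq1-D/d$.
\item If $S_h+Y\geq I$ for a bounded $Y\geq0$, then $1\leq D/d+m_\Theta(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_n=\sum_{\lambda\in\Delta\cap E_n}[\pi(\lambda)h]$. We first show that
\begin{equation}\label{eq:boundary}
\tr(T_n(S_h-S_n))+\tr((I-T_n)S_n)=o(|E_n|).
\end{equation}
Put $w(u)=\ip{\Theta\pi(u)h}{\pi(u)h}$, an integrable function. The left side of \eqref{eq:boundary} is
\[
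d\sum_{\lambda\in\Delta}\int_Hw(x^{-1}\lambda)\,|1_{E_n}(x)-1_{E_n}(\lambda)|\,dx .
\]
Split $w=w_1+w_2$, where $w_1=w1_K$ and $K$ is a large compact identity neighbourhood. Only points $\lambda\in E_nK\cap E_n^cK$ contribute to the part with $w_1$. By \eqref{eq:sep} there are $o(|E_n|)$ of these, and each contributes at most $d\|w\|_1$.

In the part with $w_2$, the terms with $\lambda\in E_n$ total at most $dN_n\|w_2\|_1$. The others total at most $d$ times
\[
\int_{E_n}\sum_\lambda w_2(x^{-1}\lambda)\,dx=\int_Hw_2(u)\,\#(\Delta\cap E_nu)\,du .
\]
If $H$ is abelian, this is at most $C_\Delta|E_nQ|\,\|w_2\|_1$. Otherwise, diagonalizing $\Theta$ and using tameness shows that $w^\sharp\in L^1$, and we get the bound $C_\Delta|E_n|\,\|w_2^\sharp\|_1$. Both norms tend to zero as $K$ increases to $H$, and $|E_nQ|/|E_n|\to1$. This proves \eqref{eq:boundary}.

Since $\tr S_n=N_n\|h\|^2$, part (i) follows.

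For (ii), let $\Pi_n\leq\Pi$ be the projection onto the range of $S_n$. It has rank $N_n$, and $A\Pi_n\leq S_n$ for the lower Riesz bound $A$. Hence
\[
\tr(T_n\Pi)\geq N_n-\tr((I-T_n)\Pi_n)\geq N_n-A^{-1}\tr((I-T_n)S_n)=N_n-o(|E_n|).
\]

For (iii), let $P_n$ be the projection onto the range of $T_n^{1/2}S_nT_n^{1/2}$. Then $\tr(P_nT_nP_n)\leq N_n$. Compressing the inequality $T_n\leq T_n^{1/2}(S_h+Y)T_n^{1/2}$ by $I-P_n$ removes $S_n$. Therefore
\[
d|E_n|=\tr T_n\leq N_n+\tr(T_n(S_h-S_n))+\tr(T_nY),
\]
and (iii) follows from \eqref{eq:boundary}.
\end{proof}

In particular, a tame vector generates a frame only if $D^-(\Delta)\geq d$, and a Riesz sequence only if $D^+(\Delta)\leq d$.

\section{Deformation results}\label{sec:deform}

\subsection{Channels}
Let $\pi$ and $\pi'$ be discrete series of $H$ with formal degrees $d$ and $d'$. Their cocycles may differ. A \emph{channel} from $\pi$ to $\pi'$ is a normal positive linear map $\ch$ between the algebras of bounded operators on their Hilbert spaces such that
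\[
\ch(I)=I,\qquad\ch(\pi(x)Y\pi(x)^*)=\pi'(x)\ch(Y)\pi'(x)^* .
\]
Thus $\ch(S_h)=\sum_\lambda\pi'(\lambda)\ch([h])\pi'(\lambda)^*$. We write $S'_{h'}=\sum_\lambda[\pi'(\lambda)h']$.

\begin{proposition}\label{prop:transfer}
Let $\pi(\Delta)g$ be a frame or a Riesz sequence with lower bound $A$. Suppose that $g$ and $g-h$ are tame for $\pi$, that $h'$ is tame for $\pi'$, that $S_h$ and $S'_{h'}$ are bounded, and that some channel satisfies
\[
\ch(S_h)\leq S'_{h'}+\tfrac A4I .
\]
Put $\eta=4\|g-h\|^2/A$. Then
\begin{align*}
1&\leq D/d'+\eta D/d&&\text{with $D=D^-(\Delta)$ for a frame,}\\
1&\leq D/d'+\eta D/d+2(1-D/d)&&\text{with $D=D^+(\Delta)$ for a Riesz sequence.}
\end{align*}
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection onto the closed span of $\pi(\Delta)g$, so that $\Pi=I$ for a frame. In both cases
\[
AI\leq S_g+A(I-\Pi)\leq2S_h+2S_{g-h}+A(I-\Pi).
\]
Applying $\ch$ and rearranging gives
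\[
I\leq\tfrac4AS'_{h'}+\ch(Y),\qquad Y=\tfrac4AS_{g-h}+2(I-\Pi).
\]
Fix a positive operator $\Theta'$ of trace one on the space of $\pi'$, and let $m'_{\Theta'}$ be the corresponding mean for $\pi'$. Since $\ch$ is normal, positive and unital, $\tr(\Theta'\ch(\cdot))=\tr(\Theta\,\cdot)$ for some positive $\Theta$ of trace one. By covariance, $m'_{\Theta'}(\ch(Y))=m_\Theta(Y)$. Lemma \ref{lem:count}(iii) for $\pi'$ gives $1\leq D/d'+m_\Theta(Y)$, and parts (i) and (ii) for $\pi$ bound $m_\Theta(Y)$ as claimed.
\end{proof}

\subsection{Dilations of the time-frequency plane}
Let $G=\R\times G'$. Write $\X$ for multiplication by the real variable $t$, and put $\Mom=(2\pi i)^{-1}\partial_t$ and $\cre=\sqrt\pi(\X-i\Mom)$. For $\theta>0$ let $\mu=\sqrt{1+\theta}$ and $\nu=\sqrt\theta$, and define
\[
\pi_\theta(x,\xi,z)=\pi(\mu x,\mu\xi,z),\qquad(x,\xi)\in\R^2,\quad z\in\tfp{G'} .
\]
This is a discrete series of formal degree $1+\theta$.

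\begin{lemma}\label{lem:amplifier}
There is a channel $\ch$ from $\pi$ to $\pi_\theta$ with the following property. Whenever $h,\X h,\Mom h\in L^2(G)$, there is $h'\in L^2(G)$ with
\[
[h']\leq\ch([h])\leq[h']+\theta\,\ch([\cre h]).
\]
\end{lemma}

\begin{proof}
All operators in this proof act on the real variable only, so we suppress $G'$. Let $\varphi_n$ be the Hermite functions, with $\varphi_0(r)=2^{1/4}e^{-\pi r^2}$. Define
\[
K_rf(t)=f(\mu t-\nu r)\,\varphi_0(\mu r-\nu t),\qquad\ch(Y)=\mu^2\int_\R K_rYK_r^*\,dr .
\]
The operator $K_rK_r^*$ is multiplication by $\mu^{-1}\varphi_0(\mu r-\nu t)^2$, so $\ch(I)=I$. Using $\mu^2-\nu^2=1$, one checks that
\[
K_r\pi(x,\xi)=e^{-2\pi i\nu\xi r}\pi(\mu x,\mu\xi)K_{r-\nu x}.
\]
Hence $\ch$ is a channel.

The map $f\mapsto Jf$, $Jf(t,r)=K_rf(t)$, is isometric. Expand $Jf=\sum_nf_n\otimes\varphi_n$. By Parseval's identity, $\ch([f])=\mu^2\sum_n[f_n]$. In the coordinates $u=\mu t-\nu r$ and $v=\mu r-\nu t$ we have
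\[
\partial_r+2\pi r=\nu(-\partial_u+2\pi u)+\mu(\partial_v+2\pi v),
\]
and the second term annihilates $\varphi_0(v)$. Thus $(2\sqrt\pi)^{-1}(\partial_r+2\pi r)Jh=\nu J\cre h$. Comparing Hermite coefficients gives $\sqrt{n+1}\,h_{n+1}=\nu(\cre h)_n$. It follows that
\[
\sum_{n\geq1}[h_n]\leq\sum_{n\geq1}n[h_n]=\theta\sum_{n\geq0}[(\cre h)_n],
\]
and we take $h'=\mu h_0$.
\end{proof}

\subsection{Deformations of representations}
For general groups we construct channels by averaging over a F\o lner set, in the spirit of the IMS localization formula.

\begin{theorem}\label{thm:deform}
Let $\pi$ and $\pi_j$, $j\geq1$, be discrete series of $H$ on $\Hi$ with formal degrees $d$ and $d_j$. Suppose that $d_j\to d$ and that $\pi_j(x)\to\pi(x)$ strongly for every $x\in H$. Let $g\in\Bpi$ be a unit vector, let $\Delta$ be relatively separated, and put
\[
k(v)=\ip g{\pi(v)g},\qquad g_j=d\int_Hk(v)\pi_j(v)g\,dv .
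\]
For every $\delta>0$ and all sufficiently large $j$, there is a channel $\ch_j$ from $\pi$ to $\pi_j$ with
\[
\ch_j(S_g)\leq4\sum_{\lambda\in\Delta}[\pi_j(\lambda)g_j]+\delta I .
\]
\end{theorem}

\begin{proof}
Let $\psi=|F_n|^{-1/2}1_{F_n}$, with $n$ to be fixed below, and put $\varepsilon(v)=\|\psi(\cdot\,v)-\psi\|_2$. Then $\varepsilon\leq2$, and $\varepsilon\to0$ pointwise as $n\to\infty$. Define
\[
\Phi_j=d\int_H\psi(w)\,\pi(w)[g]\pi_j(w)^*\,dw,\qquad\kappa_j=\|\Phi_j\|_{\mathrm{HS}}^2/d_j .
\]
By dominated convergence,
\[
\lim_j\kappa_j=d\int_H|k(v)|^2\ip{\psi(\cdot\,v)}\psi\,dv ,
\]
and the right side tends to $1$ as $n\to\infty$. So for large $n$, and then large $j$, we have $\kappa_j>1/2$. Put
\[
\ch_j(Y)=\kappa_j^{-1}\int_H\pi_j(u)^*\Phi_j^*\pi(u)\,Y\,\pi(u)^*\Phi_j\pi_j(u)\,du .
\]
This map is normal and positive. It is unital by \eqref{eq:orth} for $\pi_j$, and covariant by the invariance of Haar measure.

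Let $\sigma$ and $\sigma_j$ be the cocycles. The substitution $w=uv$ gives
\[
\pi_j(u)^*\Phi_j^*\pi(u)g=\psi(u)g_j+e_u,\qquad e_u=d\int_H\vartheta_j(u,v)k(v)\pi_j(v)g\,dv,
\]
where $\vartheta_j(u,v)=\psi(uv)\sigma(u,v)\overline{\sigma_j(u,v)}-\psi(u)$. Therefore
\[
\ch_j([g])\leq4[g_j]+4\int_H[e_u]\,du .
\]
Put $\varepsilon_j(v)=\|\vartheta_j(\cdot,v)\|_2\leq2$. Strong convergence implies that $\sigma_j\to\sigma$ pointwise, so $\varepsilon_j\to\varepsilon$ pointwise. For $f\in\Hi$, Minkowski's inequality and \eqref{eq:schur} with $F(y)=|\ip f{\pi_j(y)g}|$ give
\[
\sum_\lambda\int_H|\ip f{\pi_j(\lambda)e_u}|^2\,du\leq\frac{d^2}{d_j}\,C_\Delta\|k^\sharp\|_1\|f\|^2\int_H\varepsilon_j^2|k| .
\]
As $j\to\infty$, the last integral tends to $\int\varepsilon^2|k|$, which tends to zero as $n\to\infty$. Choosing first $n$ and then $j$ large makes the right side at most $\delta\|f\|^2/4$.
\end{proof}

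As a first application, we extend the deformation theorem of \cite{EJLO} to arbitrary point sets. For $G=\R^n$ this is due to \cite{AFK}. The group $\Aut(\tfp G)$ carries the Braconnier topology, in which $\alpha_j\to\alpha$ means that $\alpha_j\to\alpha$ and $\alpha_j^{-1}\to\alpha^{-1}$ uniformly on compact sets. We use the following standard facts \cite{Jak}: $S_0(G)\subseteq\Bpi$; the expression $\|\ip f{\pi(\cdot)g}\|_1$ is a norm on $S_0(G)$ for every nonzero $g\in S_0(G)$; and time-frequency shifts act isometrically and strongly continuously on $S_0(G)$.

\begin{theorem}\label{thm:pert}
For every locally compact abelian group $G$ and every countable $\Delta\subseteq\tfp G$, the set of pairs $(g,\alpha)\in S_0(G)\times\Aut(\tfp G)$ for which $\Gab(g,\alpha(\Delta))$ is a frame is open.
\end{theorem}

\begin{proof}
Both factors are first countable, and we may replace $\Delta$ by $\alpha(\Delta)$. So let $\Gab(g,\Delta)$ be a frame with lower bound $A$ and $\|g\|_2=1$, and let $h_j\to g$ in $S_0(G)$ and $\alpha_j\to\mathrm{id}$.

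The discrete series $\pi_j=\pi\circ\alpha_j$ converge strongly to $\pi$. Their formal degrees are the moduli of the $\alpha_j$, which tend to $1$. Theorem \ref{thm:deform} with $\delta=A/2$ shows that $\Gab(g_j,\alpha_j(\Delta))$ has lower frame bound $A/8$ for large $j$. By dominated convergence, $g_j\to g$ in $S_0(G)$.

Since $\alpha_j^{-1}(Q)\subseteq Q^2$ for large $j$, the constants $C_{\alpha_j(\Delta)}$ are bounded. By \eqref{eq:schur}, the systems $\Gab(g,\alpha_j(\Delta))$ have a common Bessel bound $B_0$. Shifting the window in time and frequency does not change Bessel bounds. Writing $f=\int\ip f{\pi(z)g}\pi(z)g\,dz$, we conclude that $\Gab(f,\alpha_j(\Delta))$ has Bessel bound $B_0\|\ip f{\pi(\cdot)g}\|_1^2$. Applied to $f=h_j$ and $f=h_j-g_j$, this shows that $\Gab(h_j,\alpha_j(\Delta))$ is a frame for large $j$.
\end{proof}

\section{The quantitative Balian--Low theorem}\label{sec:quant}

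\begin{theorem}\label{thm:quant}
There is an absolute constant $c>0$ with the following property. Let $G=\R\times G'$, $g\in L^2(G)$ and $RL\geq1$, and put
\[
\gamma=\frac{c}{RL}\,\frac AB-14\,\frac{\tau_g(R,L)}A .
\]
If $\Gab(g,\Delta)$ is a frame with bounds $A\leq B$, then $D^-(\Delta)\geq1+\gamma$. If it is a Riesz sequence with these bounds, then $D^+(\Delta)\leq1-\gamma$.
\end{theorem}

\begin{proof}
A unitary dilation of the real variable changes $(R,L)$ to $(R/r,rL)$ and moves $\Delta$ by a measure-preserving automorphism. It preserves the bounds and the densities, so we may assume that $R=L\geq1$.

Fix $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$, and put
\[
h=\chi(\Mom/R)\chi(\X/R)g .
\]
Since $g-h=(I-\chi(\Mom/R))g+\chi(\Mom/R)(I-\chi(\X/R))g$, we have $\|g-h\|^2\leq2\tau_g(R,R)$.

The seminorm $\beta(f)=\|S_f\|^{1/2}$ is invariant under time-frequency shifts of $f$, because these commute up to scalars. For $\phi\in C_c^\infty(\R)$, Fourier inversion expresses $\phi(\X/R)$ and $\phi(\Mom/R)$ as integrals of such shifts. Each of them therefore increases $\beta$ by a factor of at most $\|\widehat\phi\|_1$. With $\chi_1(t)=t\chi(t)$ we have
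\begin{align*}
\Mom h&=R\,\chi_1(\Mom/R)\chi(\X/R)g,\\
\X h&=R\,\chi(\Mom/R)\chi_1(\X/R)g+\frac i{2\pi R}\chi'(\Mom/R)\chi(\X/R)g .
\end{align*}
Hence $S_h$ is bounded and $\|S_{\cre h}\|\leq C_0R^2B$, where $C_0\geq1$ is absolute.

Take $\theta=A/(4C_0R^2B)\leq1/4$. Conjugating the inequalities of Lemma \ref{lem:amplifier} by $\pi_\theta(\lambda)$ and summing over $\Delta$ gives
\[
S'_{h'}\leq\ch(S_h)\leq S'_{h'}+\theta\|S_{\cre h}\|I\leq S'_{h'}+\tfrac A4I .
\]
All vectors are tame, since $\tfp G$ is abelian. So Proposition \ref{prop:transfer} applies with $d=1$, $d'=1+\theta$ and $\eta\leq8\tau_g/A$.

For a frame we obtain $1+\theta\leq D+(1+\theta)\eta D$. Either $D\geq1+\theta$, or this gives
\[
D\geq1+\theta-(1+\theta)^2\eta\geq1+\theta-14\tau_g/A .
\]
For a Riesz sequence we have $D\leq1$, and so $1+\theta\leq D+\frac54\big(\eta+2(1-D)\big)$. Thus $\frac32(1-D)\geq\theta-10\tau_g/A$. Both claims follow with $c=1/(8C_0)$.
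\end{proof}

\begin{corollary}\label{cor:classical}
Let $g\in L^2(\R\times G')$ satisfy $\inf_{RL\geq1}RL\,\tau_g(R,L)=0$. This holds, for instance, if
\[
\int|t|^p|g|^2+\int|\xi|^q|\widehat g|^2<\infty\quad\text{for some $1<p,q<\infty$ with }\tfrac1p+\tfrac1q=1 .
\]
Then every frame $\Gab(g,\Delta)$ has $D^-(\Delta)>1$, and every Riesz sequence $\Gab(g,\Delta)$ has $D^+(\Delta)<1$. In particular, $g$ generates no Gabor Riesz basis.
\end{corollary}

\begin{proof}
The hypothesis makes $\gamma>0$ for some $R$ and $L$. Under the moment condition, $r\,\tau_g(r^{1/p},r^{1/q})\to0$ as $r\to\infty$ by dominated convergence.
\end{proof}

\begin{remark}
The order $1/(RL)$ is sharp, both at and above the critical density. The window $g=R^{-1/2}1_{[0,R]}$ generates an orthonormal basis over $R\Z\times R^{-1}\Z$, and $\tau_g(R,L)\leq2/(\pi^2RL)$.

For $0<\delta<1$, take a smooth $g$ supported in $[0,1+\delta]$ with $\sum_k|g(t-k)|^2=1$ and $\|g''\|_2^2\lesssim\delta^{-3}$. It generates a tight frame of density $1+\delta$ over $\Z\times(1+\delta)^{-1}\Z$, and $\tau_g(2,K/\delta)\lesssim\delta K^{-4}$. For a large fixed $K$, Theorem \ref{thm:quant} therefore recovers the gap $\delta$ up to a constant.
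\end{remark}

\begin{remark}
Suppose that $\Gab(g,\Delta)$ is a frame with lower bound $A$, that $\X g,\Mom g\in L^2$, and that $S_{\cre g}$ is bounded. Lemma \ref{lem:amplifier} with $h=g$ produces a frame for $\pi_\theta$ whenever $\theta\|S_{\cre g}\|<A$. Hence
\[
D^-(\Delta)\geq1+A/\|S_{\cre g}\| .
\]
This is an explicit form of the linear decay of the lower frame bound near the critical density, proved in \cite{GRS} for windows in a weighted Feichtinger algebra. For the Gaussian it has the right order by \cite{BGL}.
\end{remark}

\section{Deformations of discrete series}\label{sec:reps}

To use Theorem \ref{thm:deform} we need representations near $\pi$ with larger formal degree. For nilpotent Lie groups these come from Kirillov theory and the Pfaffian formula of Moore and Wolf \cite{MW}, as in \cite{EV}. Here we use Mackey's normal subgroup analysis \cite{Mac}.

\begin{proposition}\label{prop:family}
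Let $\pi$ be a discrete series of $H$. Suppose that $H$ has a noncompact closed connected normal subgroup $N$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi|_N$ has an irreducible subrepresentation;
\item the restriction of $\pi$ to the maximal compact normal subgroup of $N$ is isotypic.
\end{enumerate}
Then there are an integer $n\geq1$ and discrete series $\pi_s$, $s>0$, on $\Hi$ with formal degrees $s^nd_\pi$, such that $\pi_s(x)\to\pi(x)$ strongly as $s\to1$, for every $x\in H$.
\end{proposition}

We regard $\pi$ as an ordinary representation of the central extension $\widetilde H$ of $H$ by $\T$ that its cocycle defines. A tilde denotes preimages in such an extension, and gothic letters denote Lie algebras.

The restriction of the regular representation to a closed subgroup is a multiple of the regular representation of that subgroup. So an irreducible subrepresentation of a restriction of $\pi$ is again a discrete series. The restriction to an \emph{open} subgroup always has one. Indeed, \eqref{eq:orth} shows that $\pi(f)$ is Hilbert--Schmidt for $f\in C_c(\widetilde H)$, and a representation by compact operators is a direct sum of irreducible ones.

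\begin{lemma}\label{lem:automatic}
Condition \textup{(a)} holds if $N=H_0$. Condition \textup{(b)} holds if $H$ is connected.
\end{lemma}

\begin{proof}
By van Dantzig's theorem there is an open subgroup $H'$ with $H'/H_0$ compact. Let $\pi'$ be an irreducible subrepresentation of $\pi|_{H'}$. By the Gleason--Yamabe theorem \cite{MZ}, $\widetilde H'$ has arbitrarily small compact normal subgroups $C$ with Lie quotient. A small enough $C$ fixes a nonzero vector of $\pi'$, and hence acts trivially. The subgroup $\widetilde H_0C$ is open, so the restriction of $\pi'$ to it has an irreducible subrepresentation. This subrepresentation is irreducible under $\widetilde H_0$.

For the second claim, a connected group acts trivially on the discrete dual of a compact normal subgroup. The isotypic components are therefore invariant, and there is only one.
\end{proof}

\subsection{Reduction along a normal vector subgroup}
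The results of this subsection are in the spirit of Anh's classification \cite{Anh} and of \cite{KL}. We prove them in the form that we need.

Let $N$ be a connected amenable unimodular Lie group, and let $\widetilde N$ be a central extension of $N$ by a circle or a line $\exp(\R Z)$. An \emph{$s$-representation} is a unitary representation of $\widetilde N$ in which $\exp(tZ)$ acts as $e^{ist}$. We view it as a projective representation of $N$. The letter $\ell$ always denotes a functional on $\tilde{\fr n}$ with $\ell(Z)=1$. The Lie algebra of its coadjoint stabilizer $N_\ell$ is the radical of the form $\omega_\ell(X,Y)=\ell([X,Y])$ on $\fr n$. We will use the following observation.

\begin{itemize}
\item[$(*)$] Let $T\subseteq N$ be a compact connected subgroup. Suppose that $\ell$ and $\ell_0$ are fixed by $T$ and agree on $\tilde{\fr t}$. If $\omega_\ell$ is nondegenerate on $\fr n/\fr t$, then so is $\omega_{\ell_0}$.
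\end{itemize}
Indeed, the two forms define closed invariant $2$-forms on $N/T$ that differ by the differential of an invariant $1$-form. Their top powers then differ by the differential of an invariant form of codegree one. Such a form is the contraction of the volume form with an invariant vector field, and this field is divergence-free because $N$ is unimodular and $T$ is compact. So the top powers agree.

Let $V\cong\R^r$ be a minimal nontrivial closed normal vector subgroup of $N$. The group $N$ acts affinely on $\Omega=\{\chi\in\tilde{\fr v}^*:\chi(Z)=1\}$, with irreducible linear part. The bracket of $\tilde{\fr v}$ induces an invariant alternating form on $\fr v$, which by minimality is nondegenerate or zero. Fix $\chi\in\Omega$ with an open orbit $O$.

\emph{Case I: the form is nondegenerate.} Then $V$ acts simply transitively on $\Omega$, so $N=V\rtimes N_\chi$. Put $N'=N_\chi$ and $\widetilde N'=\widetilde N_\chi$. By the Stone--von Neumann theorem, the $s$-representations of $\widetilde N$ are exactly those of the form
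\begin{equation}\label{eq:caseI}
\rho(\exp(Y)y)=W(\sqrt s\,Y)\,\mathsf m(y)\otimes\rho'(y),\qquad Y\in\ker\chi,\quad y\in\widetilde N' .
\end{equation}
Here $W$ denotes the Weyl operators, $\mathsf m$ is the metaplectic representation, and $\rho'$ is an $s$-representation of $\widetilde N'$. If $N'$ is not simply connected, we may have to replace it by a double cover. This does not affect what follows.

\emph{Case II: the form is zero.} Put $N'=N_\chi/V$ and $\widetilde N'=\widetilde N_\chi/\exp(\ker\chi)$. By the imprimitivity theorem, the $s$-representations whose spectral measure on $\widetilde V$ is carried by $sO$ are exactly those induced from $s$-representations $\rho'$ of $\widetilde N'$. Fix a Borel section $\zeta\colon O\to\widetilde N$ of the orbit map. The induced representation acts on vector-valued $L^2$-functions on $O$ by
\begin{equation}\label{eq:caseII}
(\rho(x)F)(\chi_1)=|\det x|^{-1/2}\rho'\big(\zeta(\chi_1)^{-1}x\,\zeta(x^{-1}\chi_1)\big)F(x^{-1}\chi_1),
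\end{equation}
where $\det x$ refers to the action on $\Omega$.

\begin{lemma}\label{lem:reduce}
In both cases the following hold.
\begin{enumerate}
\item The group $N'$ is amenable and unimodular.
\item Every $\ell'$ on $\tilde{\fr n}'$ comes from some $\ell$ extending $\chi$, and $N_\ell\cong N'_{\ell'}$ for every such $\ell$.
\item The representation $\rho$ is a discrete series if and only if $\rho'$ is. In that case $d_\rho=c\,s^{(\dim N-\dim N')/2}d_{\rho'}$, with $c$ independent of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Amenability passes to closed subgroups and quotients. Since $O$ is open, $\fr n/\fr n_\chi\cong\fr v^*$ as $N_\chi$-modules. In Case I this module is symplectic. In Case II its determinant cancels that of $\fr v$. So $N'$ is unimodular.

(ii) In Case I this follows from the $N_\chi$-invariant splitting $\tilde{\fr n}=\ker\chi\oplus\tilde{\fr n}_\chi$. In Case II, pull $\ell'$ back to $\tilde{\fr n}_\chi$. The group $V$ acts on the extensions of this functional to $\tilde{\fr n}$ by translations, and simply transitively because $O$ is open. So the stabilizer of the functional in $N_\chi$ is $V\rtimes N_\ell$.

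(iii) Both constructions preserve commutants. In Case I, integrate a squared coefficient of \eqref{eq:caseI} first over $V$. The orthogonality relations for $W$ give a constant times $s^{-r/2}$, and the remaining integral is that of a squared coefficient of $\rho'$.

In Case II, an element $\exp Y$ of $\widetilde V$ acts by multiplication by $e^{is\chi_1(Y)}$. Plancherel's theorem on $V$ gives
\[
\int_N|\ip{\rho(x)F}{F'}|^2\,dx=\Big(\frac{2\pi}s\Big)^r\int_O\int_{N/V}|\ip{(\rho(x)F)(\chi_1)}{F'(\chi_1)}|^2\,dx\,d\chi_1,
\]
with a right Haar measure on $N/V$. For fixed $\chi_1$, write $x=\zeta(\chi_1)y\,\zeta(\chi_2)^{-1}$ with $y\in N'$ and $\chi_2\in O$. Since $N'$ is unimodular, right translations scale the measures $|\det x|^{-1}dx$ and $dy\,d\chi_2$ in the same way. They are therefore proportional, with a factor $w(\chi_1)\in(0,\infty)$. The integral becomes
\[
\Big(\frac{2\pi}s\Big)^r\int_O\int_Ow(\chi_1)\int_{N'}|\ip{\rho'(y)F(\chi_2)}{F'(\chi_1)}|^2\,dy\,d\chi_2\,d\chi_1 .
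\]
As $w$ depends on neither $s$ nor $\rho'$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:stabilizer}
Suppose that $\widetilde N$ is an extension by $\T$ and that some $1$-representation $\rho$ is a discrete series. Then $(N_\ell)_0$ is compact for some $\ell$.
\end{lemma}

\begin{proof}
We use induction on $\dim N$. There is nothing to prove if $N$ is compact. If $N$ has a nontrivial normal torus, its preimage is a central torus of $\widetilde N$ and acts by a character. Then $\rho$ descends to a projective representation of the quotient of $N$ by this torus, and we pull back the functional given by the induction hypothesis.

Otherwise $N$, being noncompact and amenable, has a nontrivial radical and no normal torus. So it has a minimal normal vector subgroup $V$. We claim that $\rho$ has the form \eqref{eq:caseI} or \eqref{eq:caseII}. Only Case II needs an argument. The spectral measure of $\rho$ on $\Omega$ is ergodic. It is also absolutely continuous, since $\rho$ is contained in the regular representation. If all orbits are locally closed, it is therefore carried by one orbit, which must be open.

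Consider the image of $\fr n$ in the affine Lie algebra of $\Omega$. The translations in it form an invariant subspace. So either it contains all translations, and the action is transitive, or it is isomorphic to its irreducible linear part. In the second case it is reductive. Its semisimple part is compact by amenability, and its centre acts by real or complex scalars. There is a fixed point: the unique zero of a nonzero central element, or a fixed point of a compact group if the centre is zero. Hence $N$ acts through the product of a compact group and a connected, thus closed, subgroup of $\C^\times$. This is a closed group of similarities, and its orbits are locally closed. The claim is proved.

By Lemma \ref{lem:reduce}(iii), $\rho'$ is a discrete series of $N'$. Its restriction to the identity component of $N'$ contains a discrete series. The induction hypothesis and Lemma \ref{lem:reduce}(ii) finish the proof.
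\end{proof}

\begin{lemma}\label{lem:svn}
Suppose that $N$ is simply connected and solvable, that $\widetilde N$ is an extension by $\R$, and that some $\omega_\ell$ is nondegenerate. Write $\dim N=2n$. Then there are $s$-representations $\rho_s$, $s>0$, on one Hilbert space such that:
\begin{enumerate}
\item $\rho_s$ is a discrete series, with formal degree $s^nd_{\rho_1}$;
\item $s\mapsto\rho_s(x)$ is strongly continuous for every $x$;
\item every $s$-representation is a multiple of $\rho_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. A minimal ideal of $\fr n$ gives a subgroup $V$ as above. By $(*)$ with trivial $T$, every $\omega_\ell$ is nondegenerate, so every coadjoint orbit in $\{\ell(Z)=1\}$ is open. Hence all orbits in $\Omega$ are open, and $O=\Omega$.

Since $\Omega$ is simply connected, $N_\chi$ is connected. Thus $N'$ is simply connected and solvable, and its forms $\omega_{\ell'}$ are nondegenerate by Lemma \ref{lem:reduce}(ii). Let $\rho'_s$ be given by the induction hypothesis, and define $\rho_s$ by \eqref{eq:caseI} or \eqref{eq:caseII}. Then (i) follows from Lemma \ref{lem:reduce}(iii), and (ii) from the formulas and dominated convergence. Part (iii) holds because every $s$-representation has the stated form.
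\end{proof}

\subsection{Proof of Proposition \ref{prop:family}}

\emph{Step 1: a solvable normal subgroup.} The subgroup on which $\pi$ is scalar is compact, by square-integrability. Dividing by it, we may assume that $\pi$ is faithful on $\widetilde H$. Let $C$ be the maximal compact normal subgroup of $N$. By (b), $\widetilde C$ has a faithful finite-dimensional representation. Since $N/C$ is a Lie group \cite{MZ}, so is $\widetilde N$.

Let $\mathrm{Nil}\subseteq\mathrm{Rad}$ be the nilradical and the radical of $\widetilde N$. The maximal compact subgroup of $\mathrm{Nil}$ is a normal, hence central, torus of $\widetilde N$. It lies in $\widetilde C$, so by (b) it acts by scalars and equals $\T$. Thus $\mathrm{Nil}/\T$ is simply connected.

The quotient $\mathrm{Rad}/\mathrm{Nil}$ is a connected abelian Lie group, and $H$ acts on it through a finite group. Indeed, $\Aut(\tilde{\fr n})$ has finitely many components, and derivations map the radical into the nilradical. The maximal torus of $\mathrm{Rad}/\mathrm{Nil}$ therefore has an $H$-invariant vector complement. Let $\widetilde M$ be its preimage in $\mathrm{Rad}$, and put $M=\widetilde M/\T$.

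Then $M$ is a closed, normal, simply connected solvable subgroup of $H$. Being normal, it is unimodular. Amenability makes $\widetilde N/\mathrm{Rad}$ compact, so $N/M$ is compact. In particular, $M$ is nontrivial.

\emph{Step 2: nondegeneracy.} By (a) and Lemma \ref{lem:stabilizer}, there is $\ell$ for which $T=(N_\ell)_0$ is compact. Choose a maximal compact subgroup $K\supseteq T$ of $N$, so that $N=M\rtimes K$. Let $\fr m_0$ be a $K$-invariant complement of $\R Z$ in $\tilde{\fr m}$. Define $\ell_0$ to be $0$ on $\fr m_0$ and $\ell$ on $\tilde{\fr k}$. Then $\ell_0$ is fixed by $T$, so $\omega_{\ell_0}$ is nondegenerate on $\fr n/\fr t=\fr m\oplus\fr k/\fr t$ by $(*)$. The two summands are orthogonal for this form, so it is nondegenerate on $\fr m$.

Lemma \ref{lem:svn} now applies to the universal cover of $\widetilde M$. It gives representations $\rho_s$ on a space $\Hi_0$, with formal degrees $\delta_s=s^n\delta_1$, where $2n=\dim M>0$.

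\emph{Step 3: extension to $H$.} Conjugation by $x\in H$ lifts to an automorphism $\alpha_x$ of this universal cover that fixes $Z$. By Lemma \ref{lem:svn}(iii), $\rho_s\circ\alpha_x$ is equivalent to $\rho_s$. Mackey's extension theorem \cite{Mac} gives projective representations $U_s$ of $H$, unique up to phases, with
\[
U_s(x)\rho_s(y)U_s(x)^*=\rho_s(\alpha_xy).
\]
The restriction of $\pi$ is a multiple of $\rho_1$. Hence $\Hi=\Hi_0\otimes\Hi_1$ and $\pi=U_1\otimes\varrho$, where $\varrho$ is an irreducible projective representation of $H$ that is scalar on $M$.

Put $\pi_s=U_s\otimes\varrho$. It is irreducible, since $\rho_s$ and $\varrho$ are. For unit vectors $\varphi\in\Hi_0$ and $\phi\in\Hi_1$, integrating first over $M$ gives
\[
\int_H|\ip{\pi_s(x)(\varphi\otimes\phi)}{\varphi\otimes\phi}|^2\,dx=\delta_s^{-1}\int_{H/M}|\ip{\varrho(x)\phi}\phi|^2\,dx .
\]
Comparison with $s=1$ shows that $\pi_s$ is a discrete series of formal degree $s^nd_\pi$.

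It remains to choose the phases. Multiplying $U_s$ by a Borel function, we arrange that $\ip{U_s(x)\varphi}{U_1(x)\varphi}\geq0$. Fix $x$ and put $\varphi_x=U_1(x)\varphi$. The orthogonality relations for $\rho_s$ give
\[
|\ip{U_s(x)\varphi}{\varphi_x}|^2=\delta_s\int_M\ip{\rho_s(\alpha_xy)\varphi_x}{\varphi_x}\,\overline{\ip{\rho_s(y)\varphi}\varphi}\,dy,
\]
where $y$ is lifted to the cover by a fixed section. As $s\to1$, each factor in the integrand converges pointwise, and its $L^2$-norm $\delta_s^{-1/2}$ converges to that of the limit. So both factors converge in $L^2(M)$, and the right side tends to $1$. Hence $U_s(x)\varphi\to U_1(x)\varphi$. It follows that
\[
U_s(x)\rho_s(y)\varphi=\rho_s(\alpha_xy)U_s(x)\varphi\longrightarrow U_1(x)\rho_1(y)\varphi .
\]
Since $\rho_s(y)\varphi\to\rho_1(y)\varphi$, and these limits span a dense subspace, $U_s(x)\to U_1(x)$ strongly. \qed

\section{The Balian--Low theorem for amenable groups}\label{sec:blt}

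\begin{theorem}\label{thm:amenable}
Let $H$ and $\pi$ satisfy the hypotheses of Proposition \ref{prop:family}, and let $g\in\Bpi$. If $\pi(\Delta)g$ is a frame, then $D^-(\Delta)>d_\pi$. If it is a Riesz sequence, then $D^+(\Delta)<d_\pi$. In particular, it is never a Riesz basis.
\end{theorem}

\begin{proof}
Normalize $g$, and let $A$ be the lower bound. Apply Theorem \ref{thm:deform} with $\delta=A/4$ to $\pi_{s_j}$, where $s_j$ decreases strictly to $1$. For large $j$, Lemma \ref{lem:tame} shows that Proposition \ref{prop:transfer} applies with $h=g$, $h'=2g_j$ and $d'=s_j^nd_\pi>d_\pi$.

For a frame it gives $D^-(\Delta)\geq d'>d_\pi$. For a Riesz sequence we already know that $D^+(\Delta)\leq d_\pi$, and equality would give $1\leq d_\pi/d'$, which is false.
\end{proof}

By Lemma \ref{lem:automatic}, Theorem \ref{intro:amenable} follows: take $N=H_0$ in cases (i) and (ii), and $N=(H_1)_0$ in case (iii).

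For an example of exponential growth, let $(\R^2\rtimes\R)\times\R$ act on $L^2(\R^2)$ as follows. The factor $\R^2$ acts by time-frequency shifts $(x,\xi)$ in the first variable. An element $r$ of the next factor dilates the first variable by $e^r$ and translates the second by $r$. An element $r'$ of the last factor modulates the second variable. The coefficient of the Gaussian is $O\big(\exp(-ce^{-2|r|}(x^2+\xi^2)-c(r^2+r'^2))\big)$, so the Gaussian lies in $\Bpi$.

\begin{corollary}\label{cor:lca}
For a locally compact abelian group $G$, the following are equivalent:
\begin{enumerate}
\item The identity component of $G$ is noncompact.
\item Every frame $\Gab(g,\Delta)$ with $g\in S_0(G)$ has $D^-(\Delta)>1$.
\item Every Riesz sequence $\Gab(g,\Delta)$ with $g\in S_0(G)$ has $D^+(\Delta)<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $G=\R\times G'$, apply Theorem \ref{thm:amenable} with $N=\R^2$. Otherwise $G$ has a compact open subgroup, and Gr\"ochenig \cite{Gr} observed that there is then a Gabor orthonormal basis with window in $S_0(G)$. Both of its densities equal $1$, by Lemma \ref{lem:count}.
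\end{proof}

\subsection{A nilpotent counterexample}
On the real line, the lattice $\Z^2$ admits no smooth orthonormal generator because the unitary $T_1$, which glues the ends of a fundamental interval, cannot be deformed to the identity. We enlarge the group so that $T_1^2$ becomes a commutator. The obstruction then disappears by the rotation argument of Whitehead's lemma in $K$-theory.

\begin{theorem}\label{thm:counter}
There is a two-step nilpotent Lie group $H$ with $H_0\cong\R^2\times\T^2$, a discrete series $\pi$ on $L^2(\Z^2\times\R;\C^4)$, a lattice $\Delta\subseteq H$, and a smooth compactly supported function $g\in\Bpi$ such that $\pi(\Delta)g$ is an orthonormal basis.
\end{theorem}

\begin{proof}
On $\mathcal K=L^2(\Z^2\times\R)$, with variables $(m,n,t)$, let $T_x$ and $M_\xi$ be translation and modulation in $t$. Let $C_{\alpha,\beta}$ be multiplication by $e^{2\pi i(\alpha m+\beta n)}$, and put
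\[
uf(m,n,t)=f(m-1,n,t),\qquad vf(m,n,t)=f(m,n-1,t-2m).
\]
Then
\[
vu=T_2uv,\qquad vM_\xi=C_{-2\xi,0}M_\xi v,
\]
and all other pairs of these operators commute up to scalars. Modulo scalars, the products $u^av^bT_xM_\xi C_{\alpha,\beta}$ therefore form a Lie group $H_1$ with underlying manifold $\Z^2\times\R^2\times\T^2$. Its commutators lie in the central subgroup $\{T_xC_{\alpha,\beta}\}$, so it is two-step nilpotent.

The identity component generates the von Neumann algebra of all operators that preserve each line $\{(m,n)\}\times\R$, and $u,v$ permute these lines transitively. So the representation of $H_1$ on $\mathcal K$ is irreducible. A coefficient of smooth compactly supported functions vanishes on all but finitely many components and decays rapidly in $(x,\xi)$. Hence the representation is a discrete series, and such functions satisfy the amalgam condition.

Let $\Gamma$ be the group of operators generated by $u$, $v$ and $T_1$. The operator $M_1$ commutes with $\Gamma$, and together they generate a lattice $\Lambda$ in $H_1$. The group $\Gamma$ acts freely on $\Z^2\times\R$, with fundamental domain $\{(0,0)\}\times[0,1)$. Associate with a function $f$ the formal sums
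\[
\mathbf f(t)=\sum_{\gamma\in\Gamma}f(\gamma\cdot(0,0,t))\,\gamma,\qquad t\in\R .
\]
They satisfy $\mathbf f(t+1)=\mathbf f(t)z$, where $z=T_1^{-1}$. This identifies $\mathcal K$ with $L^2([0,1);\ell^2(\Gamma))$. Here $\Gamma$ acts by left multiplication, and $M_1$ by multiplication by $e^{2\pi it}$.

Let $r_\theta$ be the $2\times2$ rotation matrix, and note that $uvu^{-1}v^{-1}=z^2$. As $\theta$ runs from $\pi/2$ to $0$, the commutator of $\diag(u,1)$ and $r_\theta\diag(v,1)r_\theta^{-1}$ runs from $I$ to $\diag(z^2,1)$. As $\theta$ runs from $0$ to $\pi/2$, the matrix $\diag(z,1)r_\theta\diag(z,1)r_\theta^{-1}$ runs from $\diag(z^2,1)$ to $zI$. Concatenating and reparametrizing, we get a smooth path $W(t)$, $0\leq t\leq1$, of unitaries in $M_2(\C[\Gamma])$ from $I$ to $zI$. We take it constant near the endpoints. It involves only finitely many elements of $\Gamma$.

Extend $W$ by $W(t+1)=W(t)z$. The two rows of $W$ then define smooth compactly supported functions $g_1,g_2\in\mathcal K\otimes\C^2$. Right multiplication by $W(t)$ is a unitary on $L^2([0,1);\ell^2(\Gamma)^2)$ that commutes with $\Lambda$. The $\Lambda$-orbits of the constant functions $(e,0)$ and $(0,e)$ form an orthonormal basis, and this unitary maps the two functions to $g_1$ and $g_2$. So $\{\lambda g_i:\lambda\in\Lambda,\ i=1,2\}$ is an orthonormal basis of $\mathcal K\otimes\C^2$.

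Finally, let $F=(\Z/2\Z)^2$ act on $\C^2$ by the Pauli matrices, an irreducible projective representation. Let $H=H_1\times F\times F$ act on $\mathcal K\otimes\C^2\otimes\C^2$ by the tensor product $\pi$, and put
\[
\Delta=\Lambda\times\{0\}\times F,\qquad g=2^{-1/2}(g_1\otimes e_1+g_2\otimes e_2).
\]
Fix $\lambda\in\Lambda$. The Pauli matrices are orthonormal for the normalized trace, so the four vectors obtained from $\lambda g$ by the last copy of $F$ form an orthonormal basis of $\operatorname{span}\{\lambda g_1,\lambda g_2\}\otimes\C^2$. Hence $\pi(\Delta)g$ is an orthonormal basis.
\end{proof}

In this example $N=H_0$ satisfies every hypothesis of Theorem \ref{thm:amenable} except condition (b), which therefore cannot be dropped.

\end{document}
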